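\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\def\l{\lambda}\def\L{\Lambda}\def\g{\gamma}\def\O{\Omega}
\def\ve{\varepsilon}\def\vt{\vartheta}\def\vp{\varphi}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\N{\mathbb N}
\def\gX{\mathfrak X}\def\gJ{\mathfrak J}
\def\cT{\mathcal T}\def\cE{\mathcal E}\def\cH{\mathcal H}
\def\Im{\operatorname{Im}}\def\Re{\operatorname{Re}}
\def\Res{\operatorname{Res}}\def\fl{\operatorname{fl}}\def\ord{\operatorname{ord}}

\title{Jacobi operator with rapidly decaying perturbation on the half-lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider super-exponentially decaying perturbations of an arbitrary bounded Jacobi operator on the half-lattice whose off-diagonal entries stay away from zero. We prove that the mapping from perturbations to Jost functions is a bijection onto an explicit class. For every finite-gap background we characterize each rate of exponential decay in terms of the Weyl function, which answers a question of Kozhan. We describe all sets of eigenvalues and resonances, and we find the exact rate of decay, including the constant, at which they cease to determine the operator.
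\end{abstract}

\section{Introduction.}

Let $J$ be a Jacobi operator on $\ell^2=\ell^2(\N)$,
\[
(Jy)_n=a_{n-1}y_{n-1}+a_ny_{n+1}+b_ny_n,\qquad n\ge1,\qquad y_0=0 .
\]
All Jacobi operators below have bounded coefficients $a_n>0$, $b_n\in\R$, and $a_0=1$. We regard $J$ as a perturbation of a Jacobi operator $J^0$ with coefficients $a_n^0,b_n^0$, and assume only that $\inf a_n^0>0$. Iantchenko and Korotyaev \cite[Theorem 1.3]{IK} solved the inverse problem for the Jost function when $J^0$ is periodic, its gaps are open, and $J-J^0$ has finite support. Our first aim is to remove these three restrictions. Put
\[
\ve_n=|a_n-a_n^0|+|b_n-b_n^0|,\qquad A_n=\prod_{j<n}a_j^0,\qquad
\cE(r)=\sum_{n\ge1}\frac{\ve_n}{A_n^2}\,r^{2n}.
\]
The class $\gX=\gX(J^0)$ consists of all $J$ with $\ve_n^{1/n}\to0$. We write $J\in\gX_\nu$ if the last perturbed entry of the list $b_1,a_1,b_2,a_2,\dots$ is the $\nu$-th one.

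The Weyl function and the spectral measure of $J$ are given by
\[
m(\l)=\langle(\l-J)^{-1}e_1,e_1\rangle=\int\frac{d\mu(x)}{\l-x},
\]
and $m_+$ is the Weyl function of $J^0$. Consider the equation
\begin{equation}\label{eq}
a_{n-1}y_{n-1}+a_ny_{n+1}+b_ny_n=\l y_n,\qquad n\ge1 .
\end{equation}
Let $\vt,\vp$ solve the same equation for $J^0$, with $\vt_0=\vp_1=1$ and $\vt_1=\vp_0=0$. If $J\in\gX$, then \eqref{eq} has solutions $\vt^+,\vp^+$, entire in $\l$, which approach $\vt,\vp$ faster than any exponential as $n\to\infty$. The Jost function $f_0^+=\vt_0^++m_+\vp_0^+$ has a positive limit at infinity (see Section \ref{s-jost}). We normalize it by $f_J=f_0^+/f_0^+(\infty)$. A dot denotes $d/d\l$, and an analytic function $P$ is called real if $P(\bar\l)=\overline{P(\l)}$.

\begin{definition}\label{defJ}
The class $\gJ$ consists of the functions $f=P_1+m_+P_2$, with real entire $P_1,P_2$, such that

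\noindent i) $f(\l)\to1$ as $\l\to\infty$,

\noindent ii) $f$ has no zeros in $\C\setminus\R$,

\noindent iii) at every real point (the value $+\infty$ is allowed)
\[
N:=\sum_{n\ge1}(P_1\vp_n-P_2\vt_n)^2+P_1\dot P_2-\dot P_1P_2>0 .
\]
\end{definition}

\begin{theorem}\label{T1}
The mapping $J\mapsto f_J=P_1+m_+P_2$ is a bijection of $\gX$ onto $\gJ$. Moreover:

\noindent 1) $J\in\gX_\nu$ if and only if $P_2$ is a polynomial of degree $\nu-1$.

\noindent 2) Let $M(r)=\max_{|\l|=r}|P_2(\l)|$. For some $C=C(J,J^0)$ and all $r\ge1$,
\begin{equation}\label{two}
M(r)\le C\cE(r+C),\qquad \cE(r)\le Cr^3M(r+C).
\end{equation}

\noindent 3) Let $Q_1,Q_2$ be any real entire functions with $P_1Q_2-P_2Q_1=1$. The negative powers in the Laurent series of $(Q_1+m_+Q_2)/f_J$ at infinity sum to a positive multiple of $m$. This recovers $J$.
\end{theorem}

{\bf Remark.} 1) Condition iii) matters only where the series converges. Off $\sigma(J^0)$ this happens exactly at the zeros of $f$, and there iii) reads $P_2\dot f<0$.

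2) A normalization such as i) is needed, since the procedure in 3) gives the same $J$ for all positive multiples of $f$.

3) By \eqref{two} and the formula for the type of a power series \cite[Ch.~I]{L}, for each $\rho>0$,
\begin{equation}\label{type}
\limsup_{r\to\infty}\frac{\log^+M(r)}{r^\rho}=\tau_\rho(J):=\limsup_{n\to\infty}\frac{2n}{e\rho}\Big(\frac{\ve_n}{A_n^2}\Big)^{\rho/2n}.
\end{equation}

We turn to resonances. Let $E\subset\R$ be a union of $g+1$ disjoint compact nondegenerate intervals (bands), with finite gaps $\g_1,\dots,\g_g$. Let $\O^2$ be the monic polynomial with simple zeros at the $2g+2$ band edges, and let $\L$ be the Riemann surface of $\O$. Its first sheet is $\L_1=\overline\C\setminus E$, where $\O\sim\l^{g+1}$ at infinity. The exchange of sheets is denoted by $\sharp$, and $\g_j^c\subset\L$ is the circle over $\overline{\g_j}$. Let $\cT_E$ be the isospectral torus of $E$ (see Section \ref{s-unp}). Every periodic operator, with or without closed gaps, lies in the torus of its essential spectrum.

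Let $G(\l,x)$ be the Green function of $\L_1$, extended by zero to $E$, and let $G(\l)=G(\l,\infty)$. For $1<R\le\infty$ put $U_R=\{\l\in\C: G(\l)<\log R\}$. Let $\L(R)$ be the union of $\L_1$ and the part of $\L$ over $U_R$.

\begin{theorem}\label{T2}
For any such $E$, any $1<R\le\infty$ and any Jacobi operator $J$, the following are equivalent.

\noindent {\rm (P)} $\limsup\ve_n^{1/2n}\le1/R$ for some $J^0\in\cT_E$.

\noindent {\rm (M)} The function $m$ extends meromorphically to $\L(R)$. Over $U_R$, the function
\[
F=\frac{2\O}{m^\sharp-m}
\]
is holomorphic, and $m,m^\sharp$ have no common poles except simple poles at branch points.
\end{theorem}

Note that $F^\sharp=F$, so $F$ is a function of $\l\in U_R$. The finite poles of $m$ are the {\it states} of $J$. They are eigenvalues on $\L_1$, virtual states at the branch points, and resonances on the second sheet. We denote their divisor by $D=D(J)$. The case $R=\infty$ of the theorem shows that $\gX$ is the natural class for the resonance problem.

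\begin{definition}\label{defD}
Let $D$ be a finite or infinite set of points of $\L$ with multiplicities, lying over a subset of $\C$ without finite accumulation points. It is admissible if

\noindent i) $D$ is invariant under $(\l,\O)\mapsto(\bar\l,\overline\O)$, and $D,D^\sharp$ have no common points except branch points of multiplicity one,

\noindent ii) each $\g_j^c$ contains an odd number of points of $D$, counted with multiplicity,

\noindent iii) the points of $D$ in $\L_1$ are real, simple and finite in number, and $\O\dot F<0$ at each of them. Here $F$ is any real entire function which is positive inside the rightmost band and whose zeros are the projections of the points of $D$.
\end{definition}

Let $\ell_j\subset\C\setminus E$ be a simple loop enclosing exactly the bands to the right of $\g_j$. For $V$ harmonic near these loops, $\fl(V)\in\R^g$ is the vector of its outward fluxes through $\ell_1,\dots,\ell_g$, divided by $2\pi$. For a function $h$ on $E$, let $\cH h$ be its integral against harmonic measure in $\L_1$, and put $\Pi(h)=\frac12\fl(\cH h)$.

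\begin{theorem}\label{T3}
Fix any $J^0\in\cT_E$. Then $D=D(J)$ for some $J\in\gX(J^0)$ if and only if $D$ is admissible. If $\mu$ is the spectral measure of one such $J$, then all of them have the spectral measures
\[
\frac{e^{-h}\,d\mu}{\int e^{-h}\,d\mu},\qquad h\ \text{real entire},\quad \Pi(h)\in\Z^g,
\]
and each of these measures occurs.
\end{theorem}

Thus uniqueness requires a bound on the rate of decay. To state the optimal one, put
\[
I_l(k)=\sum_{j=1}^gk_j\int_{\g_j}\frac{x^l\,dx}{\O(x)},\qquad k\in\R^g,\quad l\ge0,
\]
with $\O$ taken on $\L_1$. For $g\ge1$, let $d\in\{1,\dots,g\}$ be the least number such that
\begin{equation}\label{dk}
I_l(k)=0,\qquad 0\le l<g-d,
\end{equation}
has a solution $k\in\Z^g\setminus\{0\}$. Let $\kappa$ be the infimum of $|I_{g-d}(k)|$ over these solutions. For $g=0$ put $d=1$ and $\kappa=0$.

\begin{theorem}\label{T4}
Let $0\le\tau<\infty$.

\noindent i) Fix $J^0\in\cT_E$. The mapping $J\mapsto D(J)$ is injective on $\{J\in\gX(J^0):\tau_d(J)\le\tau\}$ if and only if $\tau=0$ or $\tau<\kappa$.

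\noindent ii) It is injective on $\bigcup_{J^0\in\cT_E}\{J\in\gX(J^0):\tau_1(J)\le\tau\}$ if and only if $\tau=0$.

\noindent iii) Let $q\ge2$. For Lebesgue almost every $q$-periodic $J^0$ we have $d=q-1$.
\end{theorem}

{\bf Remark.} 1) Consider the perturbations with $\ve_n=O(n^{-\eta n})$. If $J^0$ is known, as in \cite{IK}, the states determine $J$ for $\eta>2/d$ and do not for $\eta<2/d$. If only $E$ is known, the critical exponent is $2$.

2) For $g\ge1$ we have $d=g$ exactly when the numbers $\int_{\g_j}dx/\O$ are rationally independent. If $g=1$, then $\kappa=\int_{\g_1}dx/|\O|$. If $g=2$ and $E=-E$, then $d=1$.

3) Theorem \ref{T1} allows any spectrum. Theorems \ref{T2}--\ref{T4} are proved only for finitely many gaps.

\medskip
{\bf Historical remarks.} For the constant background, Jost functions of finitely supported and exponentially decaying perturbations were studied by Geronimo \cite{G} and characterized by Damanik and Simon \cite{DS}. Uniqueness from resonances is due to Brown, Naboko and Weikard \cite{BNW}; see also \cite{K,MNSW}. The direct problem for a general background was studied by Nevai and Van Assche \cite{NV}. We know of no earlier characterization of Jost functions in that generality.

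The closest work after \cite{IK} is that of Kozhan. In \cite{Ko3} he solved the inverse resonance problem for finitely supported perturbations of an unspecified point of $\cT_E$. In \cite{Ko1} he proved Theorem \ref{T2} for periodic operators with all gaps open. In the same setting, again with unspecified background, \cite{Ko2} describes the spectral measures and the possible states, and proves uniqueness for $\eta>2(g+1)$. Both \cite{Ko1} and \cite{Ko2} leave closed gaps and quasi-periodic backgrounds as an open problem. Condition (M), the parity conditions in Definition \ref{defD} and formula \eqref{mu} below are taken from these papers.

For a generic known background of period $q$, Theorem \ref{T4} replaces the exponent $2q$ of \cite{Ko2} by $2/(q-1)$. The introduction of \cite{Ko2} calls the exponent $2(g+1)$ essentially sharp. For $g\ge1$ this is incompatible with Theorem \ref{T4} ii), in which uniqueness for $\eta>2$ rests only on the elementary bound \eqref{diff}, formula \eqref{mu} and Hadamard's theorem.

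Several tools are borrowed. Szeg\H o functions with characters go back to Widom \cite{W}; see also \cite{PY}. The Abel map is written through harmonic measure as in Sodin and Yuditskii \cite{SY}. The deformation $e^{-h}d\mu$ is the Toda flow in Moser's form \cite{Mo}, and entire unimodular matrices act on Weyl functions in Remling's treatment of that flow \cite{Re}. Condition iii) of Definition \ref{defJ} is modelled on Langer's description of generalized zeros \cite{La}. Lemma \ref{L-decay} uses the idea of \cite{DMS}.

\medskip
{\bf Plan of the paper.} Section \ref{s-dir} constructs the Jost function and proves the direct statements. Section \ref{s-inv} starts from an identity that expresses the perturbation through contour integrals, and deduces the four theorems. The asymptotics used along the way are proved, independently of the rest, in Section \ref{s-as}.

\section{Direct problem}\label{s-dir}

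\subsection{Unperturbed Jacobi operators.}\label{s-unp}

Let $\Phi$ solve \eqref{eq} with $\Phi_0=0$, $\Phi_1=1$. For $\l\notin\sigma(J)$ let $\chi$ be the $\ell^2$ solution with $\chi_0=1$. Then $\chi_1=m$ and $\Im m=-\Im\l\,\|\chi\|^2$, where the norm is taken over $n\ge1$. For $J^0$ these two solutions are $\vp$ and $\psi=\vt+m_+\vp$.

The spectral measure of $J^0$ has infinite compact support. Hence $m_+$ is not a quotient of entire functions, and $P_1+m_+P_2$ determines $P_1$ and $P_2$.

The transfer matrices
\[
Y_n=L_n\cdots L_1,\qquad L_n=\frac1{a_n}\begin{pmatrix}\l-b_n&-1\\a_n^2&0\end{pmatrix},\qquad Y_0=I,
\]
have determinant one and take $(y_1,y_0)^t$ to $(y_{n+1},a_ny_n)^t$. For $J^0$ we write $Y_n^0,L_n^0$.

We recall the following facts from \cite[Section 5.13]{S} and \cite[Ch.~8, 9]{T}. The torus $\cT_E$ consists of the operators $J^0$ for which $m_+$ extends to a meromorphic function of degree $g+1$ on $\L$ with a pole at the infinite point of the second sheet. The other poles form a divisor $D^0$ with one point on each $\g_j^c$, and $J^0\mapsto D^0$ is a bijection onto $\g_1^c\times\dots\times\g_g^c$. The function $F^0=2\O/(m_+^\sharp-m_+)$ is a polynomial of degree $g$ whose zeros are the projections of $D^0$. Moreover $\inf a_n^0>0$, and deleting the first row and column preserves $\cT_E$.

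For $J^0\in\cT_E$ the spectral density on $E$ is $|\O|/(\pi|F^0|)\ge c\operatorname{dist}(x,\R\setminus E)^{1/2}$. By Markov's inequality the orthonormal polynomials $\vp_n$ are therefore $O(n^C)$ on $E$. The same holds for $\vt_n$, which are proportional to the orthonormal polynomials of the truncated matrix. The Bernstein--Walsh inequality \cite[Section 5.5]{Ra} gives
\begin{equation}\label{BW}
\|Y_n^0(\l)\|\le Cn^Ce^{nG(\l)},\qquad\l\in\C,\quad n\ge1.
\end{equation}

\subsection{The perturbed operator and its Jost function.}\label{s-jost}

Put $T_n=Y_n^{-1}Y_n^0$. We write matrices in the form
\begin{equation}\label{T}
T=\begin{pmatrix}Q_2&Q_1\\P_2&P_1\end{pmatrix}.
\end{equation}

\begin{lemma}\label{L-T}
Let $\sum\ve_n\|Y^0_{n-1}\|^2$ converge locally uniformly in a nonempty open set $U$. Then $T_n$ converges locally uniformly in $U$ to a matrix $T$ with $\det T=1$. For $f=P_1+m_+P_2$ we have
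\begin{equation}\label{Tm}
T\binom{m_+}1=f\binom m1\qquad\text{in }U\setminus\R .
\end{equation}
\end{lemma}

\begin{proof}
Since $\|Y_n^0\|\ge1$, we have $\ve_n\to0$. Direct multiplication gives $\|L_n^{-1}L_n^0-I\|\le C(1+|\l|)\ve_n$. Also
\begin{equation}\label{step}
T_n-T_{n-1}=Y_{n-1}^{-1}(L_n^{-1}L_n^0-I)Y^0_{n-1}=T_{n-1}(Y^0_{n-1})^{-1}(L_n^{-1}L_n^0-I)Y^0_{n-1}.
\end{equation}
A $2\times2$ matrix with determinant one has the same norm as its inverse. So the last expression shows that $T_n$ is a convergent product.

Let $J_p$ have the coefficients of $J$ for $n\le p$ and those of $J^0$ for $n>p$. The solution of its equation with initial data $T_p(m_+,1)^t$ equals $\psi_n$ for $n>p$, so it lies in $\ell^2$. This is \eqref{Tm} for $J_p$ and $T_p$. Since $J_p\to J$ in norm, we may pass to the limit.
\end{proof}

Let $J\in\gX$. The product $\prod a_n/a_n^0$ converges and $\|a_nL_n\|\le|\l|+C$. Hence $\|Y_{n-1}\|$ and $\|Y^0_{n-1}\|$ are at most $C(|\l|+C)^{n-1}/A_n$. Lemma \ref{L-T} applies with $U=\C$, and \eqref{step} gives
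\begin{equation}\label{diff}
\|T_n-T_{n-1}\|\le C\ve_nA_n^{-2}(|\l|+C)^{2n}.
\end{equation}
Thus $T$ is real and entire. Define $\vp^+,\vt^+$ as the solutions of \eqref{eq} whose initial data are the columns of $T$. By \eqref{diff}, the matrix $Y_nT-Y_n^0=Y_n(T-T_n)$ decays faster than any exponential, locally uniformly in $\l$. So these are the solutions described in the Introduction, and $f_0^+$ is the function $f$ in \eqref{Tm}.

\begin{lemma}\label{L-dir}
If $J\in\gX$, then $f_0^+(\infty)=\prod_{n\ge1}a_n^0/a_n$, $f_J\in\gJ$, and the first estimate in \eqref{two} holds.
\end{lemma}

\begin{proof}
The estimate follows by summing \eqref{diff}, since $T_0=I$.

The Jost function of $J_p$ is $\psi_{p+1}/\chi_{p+1}$, with $\chi$ taken for $J_p$. It is analytic for $|\l|>\|J^0\|$, and by Lemma \ref{L-as} it tends to $\prod_{n\le p}a_n^0/a_n$ at infinity. These functions converge to $f_0^+$ uniformly on a large circle, hence also outside it. This gives the value of $f_0^+(\infty)$.

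As $T$ is invertible, \eqref{Tm} shows that $f_0^+$ has no non-real zeros.

To check iii), take $P_1=\vt_0^+$, $P_2=\vp_0^+$ and $y=P_1\vp-P_2\vt$. Then $\Phi=P_1\vp^+-P_2\vt^+$. So $\Phi_n-y_n$ and $\dot\Phi_n-\dot y_n$ decay faster than any exponential, while $y_n,\dot y_n$ grow at most exponentially. Let $\{u,v\}_n=a_n(u_nv_{n+1}-u_{n+1}v_n)$, and define $\{u,v\}^0_n$ likewise with $a_n^0$. Differentiating the two equations in $\l$ and summing gives
\[
\sum_{j=1}^n\Phi_j^2=\{\Phi,\dot\Phi\}_n,\qquad
\sum_{j=1}^ny_j^2+P_1\dot P_2-\dot P_1P_2=\{y,\dot y\}^0_n .
\]
The right-hand sides differ by $o(1)$. Thus $N=\|\Phi\|^2\in[1,\infty]$ on $\R$. Normalization multiplies $N$ by a positive constant.
\end{proof}

We write $(u)$ for the divisor of a meromorphic function $u$ on $\L$. The second sentence of (M) is equivalent to
\begin{equation}\label{FD}
(F)=D+D^\sharp\qquad\text{over }U_R .
\end{equation}
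Indeed, let $m,m^\sharp$ have poles of orders $i,j\ge0$ at an ordinary point. Then $\ord F\le\max(i,j)$, with equality if $i\ne j$. At a branch point where $m$ has a pole of order $i$, we have $\ord F\le i+1$, with equality if $i=1$, and $\ord F\le0$ if $i=0$.

\begin{lemma}\label{L-PM}
Condition {\rm (P)} implies {\rm (M)}. The function $f$ in \eqref{Tm} satisfies, over $U_R$,
\begin{equation}\label{fF}
(f)=D-D^0,\qquad F=F^0ff^\sharp .
\end{equation}
\end{lemma}

\begin{proof}
By Weyl's theorem $m$ is meromorphic in $\L_1$. By \eqref{BW}, Lemma \ref{L-T} applies in $U_R$. Thus $m=(Q_1+m_+Q_2)/f$ continues to $\L(R)$.

Since $T$ is analytic and invertible, the two vectors in \eqref{Tm}, namely $(m_+,1)$ and $f\cdot(m,1)$, have the same order at every point. This says that $-D^0=(f)-D$. Next, $\det T=1$ gives $ff^\sharp(m^\sharp-m)=m_+^\sharp-m_+$, which is the second identity. Together with $(F^0)=D^0+(D^0)^\sharp$ these imply \eqref{FD}.
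\end{proof}

\section{Inverse problem}\label{s-inv}

\subsection{Preliminaries.}

The inverse results rest on the following identity.

\begin{lemma}\label{L-key}
Let $J$ be a Jacobi operator. Let $T$ be analytic in an open set $U$, have determinant one, and satisfy \eqref{Tm}. Put
\begin{equation}\label{W}
W_{n,k}=f\chi_n\vp_k-\frac{\Phi_n\psi_k}f .
\end{equation}
Then $W_{n,k}-P_2\chi_n\psi_k$ extends analytically to $U$.
\end{lemma}

\begin{proof}
Let $\phi,\theta$ solve \eqref{eq} with initial data given by the first and second columns of $T$. Comparing the values at $n=0,1$ we get
\[
\theta+m_+\phi=f\chi,\qquad \phi=\Phi/f+P_2\chi .
\]
Therefore
\[
\theta_n\vp_k-\phi_n\vt_k=f\chi_n\vp_k-\phi_n\psi_k=W_{n,k}-P_2\chi_n\psi_k ,
\]
and the left-hand side is analytic in $U$.
\end{proof}

Suppose that $f$ is real and analytic at infinity, with $f=c(1+\beta/\l+\dots)$ and $c>0$. Put
\[
K_n=c\prod_{j<n}\frac{a_j}{a_j^0},\qquad s_n=\beta+\sum_{j=1}^n(b_j-b_j^0),
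\]
so that
\begin{equation}\label{ab}
a_n/a_n^0=K_{n+1}/K_n,\qquad b_n-b_n^0=s_n-s_{n-1}.
\end{equation}
Let $w_{n,k}$ be the coefficient of $\l^{-1}$ in the expansion of $W_{n,k}$ at infinity. By Lemma \ref{L-w},
\begin{equation}\label{w}
w_{n,n}=K_n-K_n^{-1}\quad(n\ge1),\qquad w_{n,n+1}=K_ns_n/a_n^0\quad(n\ge0).
\end{equation}
If these numbers tend to zero, then $K_n\to1$, and \eqref{ab} gives
\begin{equation}\label{ew}
\ve_n\le C\big(|w_{n-1,n}|+|w_{n,n}|+|w_{n,n+1}|+|w_{n+1,n+1}|\big).
\end{equation}

\begin{lemma}\label{L-ent}
In Lemma \ref{L-key} let $T$ be real entire, and let $f$ have a positive limit at infinity. Then $J\in\gX$, $f=f_0^+$, and the second estimate in \eqref{two} holds. If $P_2$ is a polynomial of degree $\nu-1$, then $J\in\gX_\nu$. If $P_2=0$, then $J=J^0$.
\end{lemma}

\begin{proof}
Let $C_0=\max(1,\|J\|,\|J^0\|)$ and $\tilde A_n=\prod_{j<n}a_j$. By Lemmas \ref{L-key} and \ref{L-as}, for $r\ge1$,
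\begin{equation}\label{int}
w_{n,k}=\frac1{2\pi i}\oint_{|\l|=r+C_0}P_2\chi_n\psi_k\,d\l,\qquad
|w_{n,k}|\le(r+C_0)M(r+C_0)\frac{\tilde A_nA_k}{r^{n+k}} .
\end{equation}
Since $\tilde A_n,A_n\le C_0^n$, the numbers \eqref{w} tend to zero. Hence $K_n\to1$ and $\tilde A_n\le CA_n$. Now \eqref{ew} yields
\[
\ve_nA_n^{-2}r^{2n}\le Cr^2M(r+C_0),\qquad n\ge1,\quad r\ge1 .
\]
Thus $J\in\gX$. Apply this bound at $r+1$, multiply by $(r/(r+1))^{2n}$ and sum over $n$. This gives the second estimate in \eqref{two}.

Let $T'$ be the matrix that Lemma \ref{L-T} assigns to $J$. By \eqref{Tm}, $u=f/f_0^+$ is an eigenvalue of $(T')^{-1}T$ for large $\l$. The trace $u+1/u$ is then entire and bounded, so $u$ is constant. Finally $u(\infty)=\lim K_n=1$.

Let $\deg P_2=\nu-1$. The integrand in \eqref{int} has exact degree $\nu-1-n-k$ at infinity. So $w_{n,k}=0$ for $n+k>\nu$, and $w_{n,k}\ne0$ for $n+k=\nu$. In other words, the last nonzero entry of the list $s_0,K_1-1,s_1,K_2-1,\dots$ is the $\nu$-th one. By \eqref{ab} this means $J\in\gX_\nu$. If $P_2=0$, all the entries vanish.
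\end{proof}

\subsection{Inverse problem for the Jost function.}

{\bf Proof of Theorem \ref{T1}.} By Lemma \ref{L-dir} the mapping takes $\gX$ into $\gJ$. Lemmas \ref{L-dir} and \ref{L-ent} give \eqref{two}. They also give 1), because for a finitely supported perturbation $T=T_p$ is a polynomial.

{\bf Uniqueness and reconstruction.} Let $J\in\gX$ and $c=f_0^+(\infty)$. Then $(P_1,P_2)=(\vt_0^+,\vp_0^+)/c$. One solution of $P_1Q_2-P_2Q_1=1$ is $(Q_1,Q_2)=c(\vt_1^+,\vp_1^+)$, and any other differs from it by $h\cdot(P_1,P_2)$ with $h$ entire. By \eqref{Tm},
\[
(Q_1+m_+Q_2)/f_J=c^2m+h .
\]
This proves 3). Since $\l m\to1$ at infinity, $f_J$ determines $m$, and $m$ determines $J$.

{\bf Surjection.} Let $f=P_1+m_+P_2\in\gJ$. By ii) and iii), $P_1$ and $P_2$ have no common zeros. So there are entire $Q_1,Q_2$ with $P_1Q_2-P_2Q_1=1$, and by symmetrization we may take them real. Define
\[
m=(Q_1+m_+Q_2)/f .
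\]
This function is analytic for non-real $\l$ and for large $\l$. Replace $Q_j$ by $Q_j-hP_j$, where $h$ is the entire part of the Laurent series of $m$ at infinity. Then $m=O(1/\l)$.

We claim that $\Im m\le0$ in the upper half-plane. For $v=(v_1,v_0)^t\in\C^2$ put $(z_1,z_0)^t=T(\l)v$, with $T$ as in \eqref{T}, and
\[
H(\l,v)=\frac{\Im(v_1\bar v_0)-\Im(z_1\bar z_0)}{\Im\l}.
\]
The numerator is smooth. It vanishes for real $\l$, because then $T(\l)\in SL_2(\R)$. So $H$ extends continuously to $\C\times\C^2$. For real $x$ and $v=(P_1(x),-P_2(x))^t$ we have $z_1(x)=1$, $z_0(x)=0$ and $\dot z_0(x)=(P_1\dot P_2-\dot P_1P_2)(x)$. Hence for this $v$ and $t\in\C$,
\begin{equation}\label{H}
H(x,tv)=|t|^2(P_1\dot P_2-\dot P_1P_2)(x).
\end{equation}

For $\Im\l>0$ take the unit vector $v=(m_+,1)^t/\sqrt{1+|m_+|^2}$. Then $m=z_1/z_0$, and $\Im m_+=-\Im\l\,\|\psi\|^2$ gives
\begin{equation}\label{Im}
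|z_0|^2\Im m=-\Im\l\,\big(\|v_0\vt+v_1\vp\|^2+H(\l,v)\big).
\end{equation}
Suppose that $\Im m\ge\delta>0$ along a sequence $\l\to x\in\R$. We may assume that $v$ converges. Since $H$ is bounded along the sequence, \eqref{Im} forces $z_0\to0$. So the limit of $v$ is $t(P_1(x),-P_2(x))^t$ with $t\ne0$. The bracket in \eqref{Im} is negative along the sequence. Fatou's lemma and \eqref{H} then give $|t|^2N(x)\le0$, contrary to iii). Thus $\limsup\Im m\le0$ at every real point and at infinity, and the claim follows from the maximum principle.

Consequently $m=\int(\l-x)^{-1}d\mu(x)$ for a nonnegative measure with compact support. The support is infinite, since otherwise $m_+$ would be a quotient of entire functions. Put $c^2=\mu(\R)$ and replace $P_j,Q_j$ by $cP_j,Q_j/c$. Then $\mu$ becomes a probability measure, so $m$ is the Weyl function of a Jacobi operator $J$. By Lemma \ref{L-ent}, $J\in\gX$ and $f_0^+=cf$. Hence $f_J=f$. \qed

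\subsection{Inverse spectral problem for a finite-gap background.}

Let $J$ satisfy (M). It has finitely many eigenvalues outside $E$, and $F$ is real. Over the interior of $E$ we have $m^\sharp=\overline m$. So there are no states there, and
\begin{equation}\label{sign}
\frac{\O(x+i0)}{iF(x)}=-\Im m(x+i0)>0 .
\end{equation}
In particular $F/F^0>0$ inside the bands for every $J^0\in\cT_E$. Define
\[
V_J=\tfrac12\cH\log|F|-\sum_\xi G(\cdot,\xi),\qquad \alpha(J)=\fl(V_J)\in\R^g/\Z^g,
\]
where $\xi$ runs over the eigenvalues of $J$ and the loops avoid them. For real $x$, comparison of boundary values and singularities gives
\begin{equation}\label{log}
(\cH\log|\cdot-x|)(\l)=\log|\l-x|-G(\l)+G(\l,x).
\end{equation}
It follows that $V_J-\frac12\log|F|\to0$ as $\l\to E$, even if $F$ vanishes at some band edges.

\begin{lemma}\label{L-abel}
The mapping $\alpha:\cT_E\to\R^g/\Z^g$ is onto.
\end{lemma}

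\begin{proof}
Let the $i$-th point of $D^0$ lie over $x_i$, and put $\sigma_i=1$ on the first sheet and $\sigma_i=-1$ on the second. By \eqref{log},
\[
V_{J^0}=\text{const}+\tfrac12\sum_{i=1}^g\big(\log|\l-x_i|-G(\l)-\sigma_iG(\l,x_i)\big).
\]
Let $\omega_j$ be the harmonic measure of the bands inside $\ell_j$. The $j$-th component of $\fl G(\cdot,x)$ is $\omega_j(x)-1$ for $x$ inside $\ell_j$, and $\omega_j(x)$ for $x$ outside. Hence
\[
\alpha_j(J^0)=\text{const}_j-\tfrac12\sum_{i=1}^g\sigma_i\omega_j(x_i)\pmod1 .
\]
At a band edge $\omega_j\in\{0,1\}$, and the formula holds with either sign. So $\alpha$ is a continuous mapping of $\g_1^c\times\dots\times\g_g^c$. When the $i$-th point runs once around $\g_i^c$, the component $\alpha_j$ changes by $\pm\delta_{ij}$. Thus $\alpha$ has degree $\pm1$ and is onto.
\end{proof}

\begin{lemma}\label{L-main}
Let $J$ satisfy {\rm (M)} and let $J^0\in\cT_E$. If $\alpha(J)=\alpha(J^0)$, then $\limsup\ve_n^{1/2n}\le1/R$. Conversely, if $J\in\gX(J^0)$, then $\alpha(J)=\alpha(J^0)$.
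\end{lemma}

\begin{proof}
Let $J\in\gX(J^0)$. By \eqref{fF}, the function $\log|f_0^+|-V_J+V_{J^0}$ is harmonic in $\L_1$ and tends to zero at $E$. So it vanishes. Since $\fl\log|f_0^+|\in\Z^g$, we get $\alpha(J)=\alpha(J^0)$.

Now assume that $\alpha(J)=\alpha(J^0)$. We first construct $f$ and $T$, and then estimate $w_{n,k}$.

{\it The function $f$.} By assumption there is a single-valued meromorphic function $f$ on $\L_1$ with $\log|f|=V_J-V_{J^0}$ and $f(\infty)>0$. It is real, and its divisor on $\L_1$ is $D-D^0$. The boundary of $\L_1$ in $\L$ consists of analytic curves, on approach to which $|f^2F^0/F|\to1$. By the reflection principle $f^2F^0/F$ continues across them without zeros or poles. The function $F/F^0$ has even order at each point of these curves, so $f$ continues meromorphically as well. On the curves $ff^\sharp=|f|^2=F/F^0$. We use this identity to extend $f$ to $\L(R)$. By \eqref{FD}, both relations \eqref{fF} hold.

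{\it The matrix $T$.} Let $u$ be meromorphic over $U_R$ with $(u)\ge-D^0$. Then $u=P_1+m_+P_2$, where
\[
P_2=\frac{F^0(u^\sharp-u)}{2\O},\qquad P_1=u-m_+P_2 .
\]
The numerator of $P_2$ is holomorphic and odd under $\sharp$, so $P_2$ is analytic in $U_R$. The function $P_1$ is even and $(P_1)\ge-D^0$. Its only possible poles are therefore simple poles at branch points, which an even function cannot have. So $P_1$ is analytic too. Applying this to $u=f$ and $u=fm$ gives a matrix $T$, analytic in $U_R$, which satisfies \eqref{Tm}. Also
\[
(m_+^\sharp-m_+)\det T=ff^\sharp(m^\sharp-m)=2\O/F^0=m_+^\sharp-m_+,
\]
so $\det T=1$.

{\it The estimate.} Take $1<r<R$ such that $\Gamma=\{G=\log r\}$ is smooth and contains no eigenvalues of $J$ or $J^0$. In $\L_1$ the finite poles of $f\chi_n$ are simple and lie in $D^0$, and those of $\psi_k/f$ are simple and lie in $D$. By Lemma \ref{L-key},
\[
w_{n,k}=\frac1{2\pi i}\oint_\Gamma P_2\chi_n\psi_k\,d\l+\sum_\xi\Res_\xi W_{n,k},
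\]
where $\xi$ runs over the eigenvalues of $J$ or $J^0$ with $G(\xi)>\log r$.

Let $1<r_1<r$. By Lemma \ref{L-decay}, $\chi_n$ and $\psi_n$ are $O(r_1^{-n})$ on $\Gamma$ and on small circles around the points $\xi$. So the integral is $O(r_1^{-n-k})$. At an eigenvalue $\xi$ of $J^0$ we have
\[
\Res_\xi(f\chi_n\vp_k)=\vp_k(\xi)\Res_\xi(f\chi_n),\qquad
\vp_k(\xi)=\frac{\Res_\xi\psi_k}{\Res_\xi m_+}.
\]
Integration over the small circle shows that this residue is $O(r_1^{-n-k})$. At an eigenvalue of $J$ the term $\Phi_n\psi_k/f$ is treated in the same way, using $\Phi_n(\xi)=\Res_\xi\chi_n/\Res_\xi m$. Now \eqref{ew} gives $\ve_n=O(r_1^{-2n})$, and $r_1$ can be taken arbitrarily close to $R$.
\end{proof}

{\bf Proof of Theorem \ref{T2}.} Lemma \ref{L-PM} shows that (P) implies (M). If (M) holds, choose $J^0$ with $\alpha(J^0)=\alpha(J)$ by Lemma \ref{L-abel} and apply Lemma \ref{L-main}. \qed

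\subsection{Inverse resonance problem.}

In this subsection $R=\infty$. For $k\in\R^g$ put
\[
\phi_k(\l)=\O(\l)\sum_{j=1}^gk_j\int_{\g_j}\frac{dx}{\O(x)(\l-x)} .
\]
For large $\l$ this equals $\O(\l)\sum_{l\ge0}I_l(k)\l^{-l-1}$. Let $h_k$ be twice the polynomial part of this expansion.

\begin{lemma}\label{L-h}
We have $\Pi(h_k)=k$. Every real polynomial $h$ of degree at most $g$ equals $h_{\Pi(h)}+\text{const}$. If $k\ne0$ and $l$ is the first index with $I_l(k)\ne0$, then $l<g$ and $h_k=2I_l(k)\l^{g-l}+\dots$.
\end{lemma}

\begin{proof}
The function $\phi_k$ is bounded near the band edges, and its boundary values inside the bands are purely imaginary. On $\g_j$ we have $\Im\phi_k(x\pm i0)=\mp\pi k_j$, so $\Re\phi_k$ is harmonic across $\g_j$. Therefore $\frac12\cH h_k=\Re(h_k/2-\phi_k)$. The conjugate function increases by $2\pi k_j$ along $\ell_j$, which gives $\Pi(h_k)=k$.

Since $\Pi$ vanishes on constants, $k\mapsto h_k$ is an injective linear mapping into the $g$-dimensional space of real polynomials of degree at most $g$ modulo constants. Hence it is onto. The last assertion follows from the expansion of $\phi_k$, because $h_k$ is not constant.
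\end{proof}

{\bf Proof of Theorem \ref{T3}.} Let $J$ satisfy (M). By \eqref{FD} the zeros of the real entire function $F$ are the projections of $D$, and condition i) of Definition \ref{defD} holds. By \eqref{sign}, $F$ is positive inside the rightmost band and alternates in sign from band to band. This is ii). At an eigenvalue $\xi$, the function $m^\sharp=m+2\O/F$ is regular. So $\mu(\{\xi\})=-2\O(\xi)/\dot F(\xi)>0$, which gives iii). Near $E$ the function $m$ has at most inverse square root singularities, so
\begin{equation}\label{mu}
d\mu=\frac{|\O|}{\pi|F|}\,1_E\,dx-\sum_\xi\frac{2\O(\xi)}{\dot F(\xi)}\,\delta_\xi .
\end{equation}

Conversely, let $D$ be admissible and let $F$ be any function as in Definition \ref{defD}. Such functions exist by the Weierstrass theorem. Formula \eqref{mu}, summed over the points of $D$ in $\L_1$, defines a finite positive measure. We scale $F$ to make it a probability measure, and let $J$ be the corresponding operator.

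By ii), the function $m+\O/F$ has real boundary values inside the bands. At a band edge $\l_0$ it is $O(|\l-\l_0|^{-1/2})$. So it is meromorphic in $\C$ and analytic near $E$. Thus $m$ continues to the second sheet, with $m^\sharp=m+2\O/F$. At the points $\xi$ the poles on the right cancel. Every other zero of $F$ produces a pole of $m$ of the same multiplicity, on the second sheet or at a branch point. Hence $J$ satisfies (M) and $D(J)=D$.

So the operators with (M) and $D(J)=D$ correspond bijectively to the functions $F$ of Definition \ref{defD}, taken up to positive constants. Two such functions differ by a factor $e^h$ with $h$ real entire. Replacing $F$ by $Fe^h$ replaces $\mu$ by a multiple of $e^{-h}\mu$, and $\alpha(J)$ by $\alpha(J)+\Pi(h)$. By Lemmas \ref{L-PM} and \ref{L-main}, the operators of $\gX(J^0)$ are exactly those with (M) and $\alpha(J)=\alpha(J^0)$. By Lemma \ref{L-h} this equality can be achieved with $h=h_k$ for some $k\in\R^g$. Both assertions follow. \qed

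\medskip
{\bf Proof of Theorem \ref{T4}.} By \eqref{fF}, on the first sheet
\[
F=F^0(f_0^+)^2+2\O f_0^+\vp_0^+ ,
\]
and $f_0^+$ has a nonzero limit at infinity. So by \eqref{type} the type of $F$ with respect to any order $\rho$ equals $\tau_\rho(J)$.

Suppose that $F$ and $Fe^h$ both have type at most $\tau$ with respect to an integer order $\rho\ge1$. Then
\begin{equation}\label{had}
h=c\l^\rho+\dots\ \text{ is a polynomial with }\ |c|\le2\tau .
\end{equation}
Indeed, $\deg h\le\rho$ by Hadamard's theorem. The indicator $\iota$ of $F$ satisfies $\iota(\theta)+\iota(\theta+\pi/\rho)\ge0$ \cite[Ch.~I, \S16]{L}, so $\iota\ge-\tau$. The indicator of $Fe^h$ is $\iota(\theta)+c\cos\rho\theta\le\tau$, and \eqref{had} follows.

ii) If $\tau=0$, then \eqref{had} with $\rho=1$ makes $h$ constant, so the two operators coincide. Let $\tau>0$ and let $J^*\in\cT_E$ have the polynomial $F^*$. The operators defined by $F^*$ and $F^*e^{\tau\l}$ are distinct and have the same states. By Theorem \ref{T2} both lie in the given class.

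i) For $g=0$ this is ii), so let $g\ge1$. By Lemma \ref{L-h} and the minimality of $d$, we have $\deg h_k\ge d$ for all $k\in\Z^g\setminus\{0\}$. Equality holds exactly for the solutions of \eqref{dk}, and then the leading coefficient is $2I_{g-d}(k)\ne0$.

Let two distinct operators of the given class have the same states. By Theorem \ref{T3}, \eqref{had} and Lemma \ref{L-h}, their functions $F$ differ by $e^h$ with $h=h_k+\text{const}$, $k\in\Z^g\setminus\{0\}$ and $\deg h_k\le d$. Hence $0<|I_{g-d}(k)|\le\tau$. So $\tau>0$ and $\tau\ge\kappa$.

Conversely, let $\tau>0$ and $\tau\ge\kappa$. The values of $I_{g-d}$ on the integer solutions of \eqref{dk} form a subgroup of $\R$. So the infimum $\kappa$ is attained if it is positive. In either case there is a solution $k\ne0$ with $|I_{g-d}(k)|\le\tau$. By Lemma \ref{L-abel} choose $J^*\in\cT_E$ with $\alpha(J^*)=\alpha(J^0)+k/2$, and let $F^*$ be its polynomial. The two operators defined by $F^*e^{\pm h_k/2}$ are distinct and have the same states. Both have $\alpha=\alpha(J^0)$ modulo $\Z^g$, so they lie in $\gX(J^0)$. For both, $\tau_d=|I_{g-d}(k)|\le\tau$.

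iii) Put $g=q-1$. The essential spectrum of a $q$-periodic operator is $\{x\in\R:|p(x)|\le t\}$. Here $p=\prod_{i=0}^g(\l-x_i)$ is the monic multiple of the Lyapunov function, $x_0<\dots<x_g$, and $t=2a_1^0\cdots a_q^0$. We have $t\le t_*(x)$, where $t_*$ is the least modulus of a critical value of $p$. All gaps are open if and only if $t<t_*(x)$, and all such pairs $(x,t)$ occur \cite[Ch.~5]{S}.

These pairs form a connected open set, on which $\O^2=p^2-t^2$ and $I_0(k)$ is real analytic. Put $k_0=k_{g+1}=0$. As $t\to0$,
\[
\frac1{\log(1/t)}\int_{\g_j}\frac{dx}\O\to\frac1{\dot p(x_{j-1})}-\frac1{\dot p(x_j)},\qquad
\frac{I_0(k)}{\log(1/t)}\to\sum_{i=0}^g\frac{k_{i+1}-k_i}{\dot p(x_i)} .
\]
Suppose that the last sum vanishes for all $x$. Letting $x_{i-1}\to x_i$ gives $k_{i+1}-k_i=k_i-k_{i-1}$ for $i=1,\dots,g$, and hence $k=0$. So for $k\ne0$ the zero set of $I_0(k)$ is null. Taking the union over $k\in\Z^g\setminus\{0\}$, we get $d=g$ for almost every $(x,t)$.

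Finally, $(x,t)$ is a real analytic function of the $2q$ coefficients, and its range has interior points. It is therefore a submersion outside a null set, and preimages of null sets are null. \qed

\section{Asymptotics of the solutions.}\label{s-as}

Let $J$ be any Jacobi operator, $\tilde A_n=\prod_{j<n}a_j$ and $B_n=\sum_{j=1}^nb_j$. The first and third lemmas also apply to $J^0$, with $\vp,\psi$ in place of $\Phi,\chi$.

\begin{lemma}\label{L-as}
For $|\l|>\|J\|$ we have $|\chi_n|\le\tilde A_n(|\l|-\|J\|)^{-n}$. As $\l\to\infty$,
\[
\chi_n=\frac{\tilde A_n}{\l^n}\Big(1+\frac{B_n}\l+O(\l^{-2})\Big),\qquad
\Phi_{n+1}=\frac{\l^n}{\tilde A_{n+1}}\Big(1-\frac{B_n}\l+O(\l^{-2})\Big).
\]
\end{lemma}

\begin{proof}
The expansion of $\Phi_{n+1}$ follows from \eqref{eq} by induction. Let $m_j$ be the Weyl function of $J$ with its first $j$ rows and columns deleted. Then $\chi_{j+1}=a_jm_j\chi_j$. It remains to use $|m_j|\le(|\l|-\|J\|)^{-1}$ and $m_j=\l^{-1}+b_{j+1}\l^{-2}+O(\l^{-3})$.
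\end{proof}

\begin{lemma}\label{L-w}
If $f=c(1+\beta/\l+\dots)$ at infinity, then the functions \eqref{W} satisfy \eqref{w}.
\end{lemma}

\begin{proof}
We have $K_n=c\tilde A_n/A_n$. Lemma \ref{L-as} gives
\[
f\chi_n\vp_n=\frac{K_n}\l+O(\l^{-2}),\qquad \frac{\Phi_n\psi_n}f=\frac1{K_n\l}+O(\l^{-2}),\qquad n\ge1,
\]
\[
f\chi_n\vp_{n+1}=\frac{K_n}{a_n^0}\Big(1+\frac{s_n}\l\Big)+O(\l^{-2}),\qquad \frac{\Phi_n\psi_{n+1}}f=O(\l^{-2}),\qquad n\ge0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{L-decay}
Let $\sigma(J)\setminus E$ be finite, and let $S\subset\C\setminus(E\cup\sigma(J))$ be compact. Then
\[
\limsup_{n\to\infty}\max_S|\chi_n|^{1/n}\le\max_Se^{-G}.
\]
\end{lemma}

\begin{proof}
For large $n$ let $t_n$, of degree $n-1$, be the product of $\prod_{\xi\in\sigma(J)\setminus E}(x-\xi)$ and a Fekete polynomial of $E$. Then $(|t_n(\l)|/\max_E|t_n|)^{1/n}\to e^{G(\l)}$ uniformly on $S$ \cite[Section 5.5]{Ra}. The function $\Phi_n$ has norm one in $L^2(\mu)$ and is orthogonal to the polynomial $(t_n(\l)-t_n(x))/(\l-x)$ of degree $n-2$ in $x$. Hence
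\[
\chi_n(\l)=\int\frac{\Phi_n(x)}{\l-x}\,d\mu(x)=\frac1{t_n(\l)}\int_E\frac{t_n(x)\Phi_n(x)}{\l-x}\,d\mu(x).
\]
The last integral is at most $\max_E|t_n|/\operatorname{dist}(S,E)$ in modulus.
\end{proof}

\end{document}
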